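# Undecidability and Succinctness for Isolated Cut-Point Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probabilistic automaton maps every finite word to a probability of acceptance, and a cut-point turns this map into a set of words. Rabin proved in 1963 that this set is regular if the cut-point is isolated, that is, if the acceptance probabilities are bounded away from it. Emptiness is known to be decidable under the promise of isolation for several subclasses of automata, and the general case has remained open.

We first show that the problem is undecidable. This holds over two letters, for fixed transition matrices with entries $0$, $\frac12$ and $1$, with the initial distribution as the only input. We also strengthen the inapproximability theorem of Condon and Lipton to instances whose upper threshold is isolated.

We then derive that Rabin's theorem is not effective. Constructing the finite automaton is exactly as hard as the halting problem, and no computable function bounds its size. Over infinite words, emptiness under isolation is decidable for expected discounted sum, and undecidable for expected supremum, limsup, liminf and limit-average.

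## 1. Introduction

A probabilistic automaton $A$ models a finite-state system that reacts randomly to its inputs. It defines a quantitative language $L_A$, where $L_A(w)$ is the probability that the word $w$ leads to an accepting state. If the accepting states represent failures, the basic verification question is whether $L_A(w)>\eta$ for some $w$, where $\eta$ is a given threshold, called the *cut-point*. The set of such words need not be regular [Rab63], and its emptiness is undecidable [NH69, Paz71].

Rabin identified a natural condition that restores regularity. A cut-point is *isolated* if its distance to the set of acceptance probabilities, which we call the *gap*, is positive. The cut-point language is then accepted by a finite automaton, which can be constructed from any positive lower bound on the gap [Rab63].

This leaves the question of whether isolation alone makes emptiness decidable, when no bound on the gap is supplied. Chadha, Sistla and Viswanathan gave a positive answer for eventually weakly ergodic automata [CSV13], and later for a larger class that also contains the hierarchical and the polynomially ambiguous automata [CSV18]. The answer is also positive over a one-letter alphabet [CKV14]. To our knowledge, the general case has remained open.

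In this paper, we show that the answer is negative. The difficulty is that a reduction must produce an isolated cut-point on both positive and negative instances. In the reductions from Post's correspondence problem, the empty instances can have values arbitrarily close to the cut-point. The reduction of Condon and Lipton [CL89] has a large gap on empty instances. On nonempty instances, however, repeating a long incorrect computation moves the acceptance probability in arbitrarily small steps.

Our reduction has parallels in the analysis of discounted-sum automata by Chatterjee, Doyen and Henzinger [CDH10, Section 3.1]. They build a word whose discounted sum meets a threshold exactly. They also bound the tail of a discounted sum to show that, for an isolated cut-point, membership is settled at a bounded depth. Our argument resembles both, the second one in the converse direction: a comparison of discounted sums that is settled at a bounded depth creates a gap.

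The reduction has two steps. First, a discounted sum serves as a slack variable, and gives a function that either has an exact zero or is at least $1$ everywhere. Second, we require the input to be the record of a deterministic search for a zero, and we check the record by comparing two discounted sums. If the search never ends, the first function provides the gap. If it ends, every false record makes its first mistake within the length of the true record, and the comparison provides the gap.

In the second part of the paper, we show that universality, finiteness and many other properties are also undecidable under isolation. Neither the finite automaton, nor a bound on its size, nor a bound on the gap can be computed. We finally treat the value functions of [CDH10] over infinite words. Table 1 summarizes the results on emptiness.

| Words | Automata | Emptiness under isolation |
|---|---|---|
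| finite | lower bound on the gap given | decidable [Rab63] |
| finite | one letter | decidable [CKV14] |
| finite | eventually weakly ergodic, hierarchical, or polynomially ambiguous | decidable [CSV13, CSV18] |
| finite | two letters, fixed matrices | **undecidable** (Theorem 3.3) |
| infinite | expected $\mathsf{Disc}$ | decidable (Theorem 4.5) |
| infinite | expected $\mathsf{Sup}$, $\mathsf{LimSup}$, $\mathsf{LimInf}$, $\mathsf{LimAvg}$ | **undecidable** (Theorem 4.5) |

*Table 1. The emptiness problem with an isolated cut-point.*

*Related work.* Deciding *whether* a cut-point is isolated is a different problem. It is undecidable [BMT77, Kil85], even in fixed dimension [BC03] and for the cut-point $1$ [GO10], and it is $\Sigma^0_2$-complete [CSV13]. It is decidable on letter-bounded inputs [BS20]. These lower bounds depend on instances that are not isolated, so they do not apply to the promise problem.

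Several of our ingredients are classical. The randomized test of counters and its repetition in Lemma 3.1 are variants of constructions of Freivalds [Fre81] and of Condon and Lipton [CL89]. Comparing two words through the squared difference of their numerical values goes back to Nasu and Honda [NH69]. Rote [Rot24] gives an account of both techniques. He also proves undecidability for fixed matrices with the initial distribution as input, without the promise of isolation [Rot24, Rot25]. What is new here is the combination that keeps the cut-point isolated on every instance.

## 2. Probabilistic Automata

**Automata.** A *probabilistic automaton* $A=\langle Q,\pi,\Sigma,M,F\rangle$ consists of

- a finite set $Q$ of states, with a set $F\subseteq Q$ of accepting states;
- an initial distribution $\pi$ on $Q$, written as a row vector;
- a finite alphabet $\Sigma$, and a row-stochastic $Q\times Q$ matrix $M_\sigma$ for each $\sigma\in\Sigma$.

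All probabilities are rational. The value of $w=\sigma_1\dots\sigma_m$ is
$$L_A(w)=\pi M_{\sigma_1}\cdots M_{\sigma_m}\mathbf 1_F ,$$
where $\mathbf 1_F$ is the characteristic vector of $F$. The automaton is *simple* if all entries of its matrices are in $\{0,\frac12,1\}$.

**Cut-point languages.** For a rational $\eta$, let $L_A^{>\eta}=\{w\mid L_A(w)>\eta\}$. The *gap* of $\eta$ is $\inf_w|L_A(w)-\eta|$, and $\eta$ is *isolated* if its gap is positive. In that case, strict and non-strict comparison define the same language. Rabin's theorem [Rab63] states that if the gap is at least $\delta>0$, then $L_A^{>\eta}$ is accepted by a deterministic finite automaton with at most $(1+|Q|/\delta)^{|Q|-1}$ states.

A problem about pairs $(A,\eta)$ is *decidable under isolation* if some algorithm halts with the correct answer whenever $\eta$ is isolated. Nothing is required on other inputs.

**Notation.** We denote by $K\subseteq\mathbb N$ the halting set. A rational is *dyadic* if its denominator is a power of $2$. A function $h:\Sigma^*\to\Gamma^*$ is *sequential* if it is computed by a complete deterministic finite automaton that outputs a word on each transition.

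**Composition.** A function $\Sigma^*\to[0,1]$ is *definable* if it equals $L_A$ for an automaton $A$ whose initial and transition probabilities are dyadic. Characteristic functions of regular languages are definable.

**Lemma 2.1.** *If $f$ and $g$ are definable and $h$ is sequential, then $1-f$, $f\cdot g$ and $f\circ h$ are definable.*

*Proof.* For $1-f$, exchange accepting and non-accepting states. For $f\cdot g$, run the two automata independently and accept if both accept. For $f\circ h$, keep the state of the transducer together with a state of the automaton for $f$. When the transducer outputs $\sigma_1\dots\sigma_j$, update the latter state according to $M_{\sigma_1}\cdots M_{\sigma_j}$. ∎

A *linear family* is a sequence of functions $f_n:\Sigma^*\to\mathbb Q$, for $n\in\mathbb N$, of the form
$$f_n=a_{n,1}\,g_1+\dots+a_{n,r}\,g_r ,$$
where $g_1,\dots,g_r$ are definable and independent of $n$, and the $a_{n,i}$ are dyadic numbers, possibly negative, that are computable from $n$. By Lemma 2.1, linear families are closed under sums, differences, products, and composition with a fixed sequential function.

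**Lemma 2.2.** *Let $(f_n)$ be a linear family. From $n$ one can compute a dyadic number $\kappa_n\in(0,1]$ and an automaton $A_n$ with dyadic probabilities such that $L_{A_n}=\frac12+\kappa_nf_n$. The automata $A_n$ differ only in their initial distribution.*

*Proof.* Take the disjoint union of automata for all $g_i$, all $1-g_i$, and the constants $0$ and $1$. Let $a^+$ be the sum of the positive coefficients of $f_n$, and let $a^-$ be the sum of the absolute values of the negative ones. Choose a dyadic $\kappa_n\in(0,1]$ with $\kappa_n(a^++a^-)\le\frac12$.

With probability $\kappa_n|a_{n,i}|$, start the automaton for $g_i$ if $a_{n,i}\ge0$, and the automaton for $1-g_i$ otherwise. Start the constant $1$ with probability $\frac12-\kappa_na^-$, and the constant $0$ with probability $\frac12-\kappa_na^+$. These probabilities sum to $1$, and the acceptance probability is $\kappa_nf_n+\kappa_na^-+(\frac12-\kappa_na^-)$. ∎

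*Example 1.* For a dyadic $\theta\in(0,1]$, the function $w\mapsto\theta^{|w|}$ is definable. The automaton *survives* each letter with probability $\theta$, and otherwise moves to a rejecting sink.

*Example 2.* Let $b\ge2$ be a power of $2$, and let $\gamma:\Sigma\to\{0,\dots,b-1\}$. The discounted sum
$$\mathsf{Disc}(\sigma_1\dots\sigma_m)=\sum_{i=1}^m\gamma(\sigma_i)\,b^{-i}$$
is definable with three states. On the letter $\sigma$, the initial state loops with probability $1/b$, moves to an accepting sink with probability $\gamma(\sigma)/b$, and otherwise moves to a rejecting sink. For all words $u$ and $v$,
$$\mathsf{Disc}(uv)=\mathsf{Disc}(u)+b^{-|u|}\,\mathsf{Disc}(v)\qquad\text{and}\qquad 0\le\mathsf{Disc}(v)<1.\tag{1}$$
When $\Sigma=\{0,1\}$, $b=2$ and $\gamma$ is the identity, we write $\mathsf{bin}$ for $\mathsf{Disc}$. Its range is the set of all dyadic numbers in $[0,1)$.

**Lemma 2.3.** *Suppose that $\gamma$ is injective and takes only even values. If $u=x\sigma u'$ and $v=x\sigma'v'$ for letters $\sigma\ne\sigma'$, then $|\mathsf{Disc}(u)-\mathsf{Disc}(v)|\ge b^{-(|x|+1)}$.*

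*Proof.* By (1), the difference is $b^{-(|x|+1)}$ times
$$\big(\gamma(\sigma)-\gamma(\sigma')\big)+\big(\mathsf{Disc}(u')-\mathsf{Disc}(v')\big).$$
The first term has absolute value at least $2$, and the second less than $1$. ∎

## 3. Undecidability Results

We construct two linear families. The first provides the gap when $n\notin K$, and the second provides it when $n\in K$. We then combine them in one automaton.

### 3.1. Reaching a threshold exactly

**Lemma 3.1.** *There is a linear family $(G_n)$ over an alphabet $\Lambda$ such that*

1. *if $n\notin K$, then $G_n(v)\ge1$ for all $v\in\Lambda^*$;*
2. *if $n\in K$, then $G_n(v)=0$ for some $v\in\Lambda^*$.*

*Proof.* Fix a deterministic machine with some number $k$ of counters that halts from the counter values $(n,0,\dots,0)$ if and only if $n\in K$ [Min67]. Each transition $t$ has a source location, a target location, a guard that tests counters for zero, and an update $\Delta(t)\in\mathbb Z^k$ that changes at most one counter, by $\pm1$. We may assume that the machine makes at least one step, and that it empties its counters before halting.

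*Blocks.* For $c\in\mathbb N^k$, let $[c]$ be the word $a_1^{c(1)}\cdots a_k^{c(k)}$. A *block* is a word
$$u=[c_0]\,t_0\,[c_1]\,t_1\cdots[c_{r-1}]\,t_{r-1}\qquad(r\ge1)$$
such that $[c_0]\in a_1^*$, the transitions form a path from the initial to the halting location, and each $c_i$ satisfies the guard of $t_i$. The blocks form a regular language.

Let $\nu(u)=c_0(1)$ and $c_r=0$. For $0\le i<r$, define the error vector $e_i=c_{i+1}-c_i-\Delta(t_i)$. The block is *correct* if all $e_i$ are zero. A correct block with $\nu(u)=n$ exists if and only if $n\in K$. Let
$$\chi(u)=\prod_{i=0}^{r-1}\prod_{j=1}^k\frac{2^{e_i(j)}+2^{-e_i(j)}}2 .$$
Then $\chi(u)=1$ if $u$ is correct, and $\chi(u)\ge\frac54$ otherwise.

*Four tests.* Consider the functions that are $0$ outside the set of blocks, and that are given on blocks by
$$p_0(u)=4^{-|u|},\qquad p_1(u)=4^{-|u|}\,2^{-\nu(u)},\qquad p_2(u)=4^{-|u|}\,4^{-\nu(u)},\qquad p_3(u)=4^{-|u|}\,\chi(u).$$
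We claim that they are definable. By Lemma 2.1, it suffices to obtain the right values on blocks. For $p_0$, $p_1$ and $p_2$, survive each letter before the first transition with probability $\frac14$, $\frac18$ and $\frac1{16}$ respectively, and each other letter with probability $\frac14$.

For $p_3$, the automaton draws a uniform vector $s_i\in\{-1,1\}^k$ just before it reads $[c_i]\,t_i$. It remembers only $s_{i-1}$ and $s_i$, where $s_{-1}=0$. It survives each letter $a_j$ of $[c_i]$ with probability $2^{s_{i-1}(j)-s_i(j)-2}$, and the letter $t_i$ with probability $2^{-\langle s_i,\Delta(t_i)\rangle-2}$. Both numbers are at most $1$. Since $s_{-1}=0$ and $c_r=0$, the exponents along $u$ sum to
$$-2|u|+\sum_{i=0}^{r-1}\big(\langle s_{i-1}-s_i,\,c_i\rangle-\langle s_i,\Delta(t_i)\rangle\big)=-2|u|+\sum_{i=0}^{r-1}\langle s_i,e_i\rangle .$$
Averaging over the independent signs gives the survival probability $4^{-|u|}\chi(u)$, as claimed.

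Now let $\varphi_n=p_0+2^{n+3}p_1-4^{n+1}p_2-4p_3$. On a block $u$,
$$\varphi_n(u)=4^{-|u|}\Big(5-4\chi(u)-\big(2^{\,n+1-\nu(u)}-2\big)^2\Big).$$
The square is $0$ if $\nu(u)=n$, and at least $1$ otherwise. Hence $\varphi_n(u)=4^{-|u|}$ if $u$ is a correct block with $\nu(u)=n$, and $\varphi_n(u)\le0$ for every other word $u$.

*Repetition.* Let $\Lambda_0$ consist of the letters $a_j$, the transitions, and a separator $\diamond$. Consider the following automaton over $\Lambda_0$. It chooses $i\in\{0,1,2,3\}$ uniformly and runs the automaton for $p_i$ up to the next separator. On the separator, it moves to a sink $\bot_i$ if the current state is accepting, and otherwise starts again with a fresh choice of $i$.

Let $P_i(x)$ be the probability of being in $\bot_i$ after reading $x$. This function is definable. Write $x=u_1\diamond\cdots u_m\diamond u'$, where the $u_j$ and $u'$ contain no separator, and let $\bar p=\frac14(p_0+p_1+p_2+p_3)$. Then
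$$P_i(x)=\frac14\sum_{j=1}^mW_j\,p_i(u_j),\qquad\text{where } W_j=\prod_{l<j}\big(1-\bar p(u_l)\big)\ge0 .$$
The linear family $H_n=8\,(P_0+2^{n+3}P_1-4^{n+1}P_2-4P_3)$ therefore satisfies
$$H_n(x)=2\sum_{j=1}^mW_j\,\varphi_n(u_j).$$
If $n\notin K$, then $H_n\le0$ everywhere. If $n\in K$, let $u$ be a correct block with $\nu(u)=n$. We have $0<\bar p(u)\le4^{-|u|}\le\frac14$ and
$$H_n\big((u\diamond)^m\big)=2\cdot4^{-|u|}\sum_{j=0}^{m-1}\big(1-\bar p(u)\big)^j .$$
As $m$ grows, this sequence starts at $0$, increases by steps of at most $\frac12$, and has limit at least $2$. Thus $H_n(x)\in[1,2)$ for some word $x$, and this value is dyadic.

*Slack.* Let $\Lambda$ be the disjoint union of $\Lambda_0$ and $\{0,1\}$. For $v\in\Lambda^*$, let $x(v)$ and $z(v)$ be the projections of $v$ on $\Lambda_0$ and on $\{0,1\}$. Both are sequential, so
$$G_n(v)=1+\mathsf{bin}(z(v))-H_n(x(v))$$
is a linear family. If $n\notin K$, then $G_n\ge1$. If $n\in K$, take $x$ as above and $z$ with $\mathsf{bin}(z)=H_n(x)-1$. Then $G_n(xz)=0$. ∎

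### 3.2. Isolating a single word

Lemma 3.1 says nothing about the other values of $G_n$ when $n\in K$. The next lemma separates one witness from all other words. The separation is exponentially small in the length of the witness, which is why the zero in Lemma 3.1 has to be exact.

**Lemma 3.2.** *There exist an alphabet $\Sigma$, a regular language $R\subseteq\Sigma^*$, a sequential function $o:\Sigma^*\to\Lambda^*$, a power of two $b\ge2$, and a linear family $(E_n)$ over $\Sigma$ with the following property. For every $n\in K$ there is a word $y_n\in R$ such that*

1. *$E_n(y_n)=0$ and $G_n(o(y_n))=0$;*
2. *$|E_n(w)|\ge b^{-\min(|w|,|y_n|)}$ for all $w\in R\setminus\{y_n\}$.*

*Proof.* The rational $G_n(v)$ is computable from $n$ and $v$. Fix a deterministic Turing machine $T$, with a single one-way infinite tape, that on input $n$ enumerates $\Lambda^*$ until it finds a word $v$ with $G_n(v)=0$. It then halts with its head on the first cell, and with only $v$ and blanks on the tape. The blank is not in $\Lambda$.

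A *configuration* is a nonempty word of tape symbols with one state inserted before the scanned symbol. Every configuration $D$ with a non-halting state has a successor $\mathrm{succ}(D)$. Here a blank is appended when the head passes the right end, and a left move on the first cell leaves the head in place. Let $I_n$ be the initial configuration on input $n$.

Let $\Sigma$ consist of the tape symbols, the states, and a new letter $\#$. Let $R$ be the regular set of words
$$w=D_0\#D_1\#\cdots D_s\#\qquad(s\ge0)$$
where $D_0,\dots,D_{s-1}$ are configurations with non-halting states, and $D_s$ is a configuration whose first letter is the halting state. For such a word, let $o(w)$ be the projection of $D_s$ on $\Lambda$, and let
$$h(w)=\mathrm{succ}(D_0)\#\cdots\mathrm{succ}(D_{s-1})\# .$$
Both maps extend to sequential functions on $\Sigma^*$. The transducer for $o$ copies the letters of $\Lambda$ once it has seen the halting state. The transducer for $h$ copies its input with a bounded delay, rewrites the neighborhood of each state, and empties its buffer at each $\#$. It stops producing output when it reads the halting state.

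Choose a power of two $b\ge2|\Sigma|$, and give the letters distinct even weights in $\{0,\dots,b-1\}$. Define
$$E_n(w)=\mathsf{Disc}(w)-\mathsf{Disc}\big(I_n\#\,h(w)\big).$$
By (1), we have $E_n=\mathsf{Disc}-\mathsf{Disc}(I_n\#)-b^{-|I_n\#|}\,(\mathsf{Disc}\circ h)$, so $(E_n)$ is a linear family.

Let $n\in K$. By Lemma 3.1, the machine $T$ halts on $n$. Let $C_0=I_n,C_1,\dots,C_t$ be its computation, and let $y_n=C_0\#\cdots C_t\#$. Then $y_n\in R$ and $y_n=I_n\#\,h(y_n)$, and $o(y_n)$ is the zero found by $T$. This proves the first claim.

Let $w=D_0\#\cdots D_s\#$ be another word of $R$. In both $w$ and $y_n$, the halting state occurs in the last configuration and nowhere else. So neither sequence of configurations is a prefix of the other, and there is a least $i\le\min(s,t)$ with $D_i\ne C_i$. For $j<i$ we have $\mathrm{succ}(D_j)=C_{j+1}$. Therefore

- $w$ begins with $C_0\#\cdots C_{i-1}\#\,D_i\#$, and
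- $I_n\#\,h(w)$ begins with $C_0\#\cdots C_{i-1}\#\,C_i\#$, which is also a prefix of $y_n$.

Since $D_i$ and $C_i$ are distinct and contain no $\#$, neither of $D_i\#$ and $C_i\#$ is a prefix of the other. The first position at which $w$ and $I_n\#\,h(w)$ carry different letters thus lies within both prefixes above, and is at most $\min(|w|,|y_n|)$. Lemma 2.3 gives the second claim. ∎

### 3.3. The emptiness problem

**Theorem 3.3.** *Emptiness is undecidable under isolation. More precisely, from $n$ one can compute a rational $\kappa_n\in(0,1]$ and a simple automaton $A_n$ over $\{0,1\}$, with dyadic initial distribution, such that*

1. *the automata $A_n$ differ only in their initial distribution;*
2. *$\frac12$ is an isolated cut-point of $A_n$ for every $n$;*
3. *if $n\notin K$, then $L_{A_n}(w)\le\frac12-\frac{\kappa_n}2$ for all $w$;*
4. *if $n\in K$, then $L_{A_n}^{>1/2}$ contains exactly one word.*

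*Proof.* With the notation of Lemma 3.2, define
$$\Phi_n(w)=\begin{cases}\frac12\,b^{-2|w|}-E_n(w)^2-G_n(o(w))^2&\text{if } w\in R,\\[2pt]-1&\text{otherwise.}\end{cases}\tag{2}$$
This is a fixed polynomial in $E_n$, $G_n\circ o$, the function $w\mapsto b^{-2|w|}$, and the characteristic function of $R$. Hence $(\Phi_n)$ is a linear family.

If $n\notin K$, then $G_n\ge1$, so $\Phi_n\le-\frac12$ everywhere.

If $n\in K$, let $\delta_n=\frac12b^{-2|y_n|}$. By Lemma 3.2, we have $\Phi_n(y_n)=\delta_n>0$. For $w\in R\setminus\{y_n\}$ and $m=\min(|w|,|y_n|)$, the same lemma gives
$$\Phi_n(w)\le\tfrac12\,b^{-2m}-b^{-2m}\le-\delta_n .$$
For $w\notin R$, we have $\Phi_n(w)=-1\le-\delta_n$.

In both cases $\inf_w|\Phi_n(w)|>0$. The automata for $\frac12+\kappa_n\Phi_n$ given by Lemma 2.2 therefore satisfy the four claims, over the alphabet $\Sigma$.

It remains to make them simple and binary. Choose $\ell\ge1$ such that $2^\ell\ge|\Sigma|$ and all transition probabilities are multiples of $2^{-\ell}$. This choice does not depend on $n$. Encode each letter by its own name of $\ell$ bits, followed by $0^\ell$.

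The new automaton stores the name, tosses one fair coin on each of the $\ell$ zeros, and uses the outcomes to perform the original transition. It moves to a rejecting sink if the input violates the code. It accepts only between code words, when the simulated state is accepting. The encoding of a word keeps its value, and all other binary words have value $0$. The four claims are preserved. ∎

### 3.4. Distant thresholds

Condon and Lipton [CL89] showed that automata whose values are all close to $0$ cannot be told apart from automata with some value close to $1$. This remains true when the upper threshold is isolated.

**Theorem 3.4.** *Let $0<\epsilon<\eta<1$ be rationals. From $n$ one can compute an automaton $B_n$ over $\{0,1\}$, with isolated cut-point $\eta$, such that $L_{B_n}\le\epsilon$ everywhere if $n\notin K$, and $L_{B_n}^{>\eta}$ contains exactly one word if $n\in K$.*

*Proof.* For $N\ge1$, let $X_p$ be a binomial variable with parameters $N$ and $p$. Let $j$ be the integer with $\Pr[X_{1/2}>j]<\eta\le\Pr[X_{1/2}\ge j]$. There is a rational $\theta\in(0,1]$ such that the polynomial
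$$q_N(p)=(1-\theta)\Pr[X_p>j]+\theta\Pr[X_p\ge j]$$
satisfies $q_N(\frac12)=\eta$. This polynomial is nondecreasing on $[0,1]$. It is not constant, since $q_N(0)=0$ if $j\ge1$, and $q_N(1)=1$ if $j=0$. Hence it is strictly increasing.

Since $0<\eta<1$, the weak law of large numbers gives $j/N\to\frac12$ as $N\to\infty$, and then $q_N(p)\to0$ for every $p<\frac12$. We can therefore find $N$ with $q_N(\frac12-\frac{\kappa_n}2)\le\epsilon$.

The automaton $B_n$ runs $N$ independent copies of $A_n$, and stores an initial random bit that is $1$ with probability $\theta$. It accepts if more than $j$ copies accept, or if exactly $j$ copies accept and the bit is $1$. Then $L_{B_n}=q_N\circ L_{A_n}$, and the claims follow from Theorem 3.3 because $q_N$ is strictly increasing. ∎

The fixed matrices of Theorem 3.3 cannot be combined with the fixed thresholds of Theorem 3.4. For fixed matrices and accepting states, $\sup_wL_A(w)$ is a Lipschitz function of $\pi$, so a finite table approximates it to any fixed precision. We do not know whether undecidability persists if the nonempty instances must exceed the isolated cut-point by a fixed amount.

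## 4. Effectiveness and Succinctness

By Rabin's theorem, every language of finite words in this section is regular. We ask what can be computed about it from the probabilistic automaton.

### 4.1. Other decision problems

The next result follows the pattern of Greibach's theorem [Gre68]. The *left quotient* of a language $S$ by a word $u$ is $\{v\mid uv\in S\}$.

**Theorem 4.1.** *Universality is undecidable under isolation. So is the question whether $L_A^{>\eta}\in\mathcal P$, for every class $\mathcal P$ of languages that contains $\emptyset$, is closed under left quotients, and omits some regular language.*

*Proof.* Since $L_{A_n}$ never equals $\frac12$, the language $(1-L_{A_n})^{>1/2}$ is universal if and only if $n\notin K$.

Let $S\notin\mathcal P$ be regular. Extend the alphabet of $A_n$ with the letters of $S$ and a new letter $\dashv$. Run $A_n$ up to the first $\dashv$, rejecting if a letter outside $\{0,1\}$ comes earlier. If $A_n$ is then in an accepting state, continue with a deterministic automaton for $S$, and otherwise reject.

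A word $w{\dashv}v$ with $w\in\{0,1\}^*$ and $v\in S$ has value $L_{A_n}(w)$, and every other word has value $0$. So $\frac12$ is isolated. If $n\notin K$, the cut-point language is empty and belongs to $\mathcal P$. If $n\in K$, it has $S$ as a left quotient and does not belong to $\mathcal P$. ∎

For instance, finiteness and star-freeness are undecidable under isolation. The same holds for inclusion and equivalence, of which emptiness is a special case.

### 4.2. Constructing the finite automaton

**Theorem 4.2.** *No algorithm constructs a finite automaton for $L_A^{>\eta}$ from every pair $(A,\eta)$ with $\eta$ isolated. The construction is possible relative to an oracle if and only if that oracle computes $K$.*

*Proof.* A finite automaton for $L_{A_n}^{>1/2}$ can be tested for emptiness, which decides whether $n\in K$.

Conversely, with oracle $K$ we can test, for $m=1,2,\dots$, whether some word satisfies $|L_A(w)-\eta|<1/m$. The first negative answer gives a lower bound on the gap. Rabin's theorem then gives a bound $N$ on the number of states.

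Enumerate the deterministic automata with at most $N$ states until one agrees with $L_A^{>\eta}$ on all words of length at most $N^2$. This automaton is correct, because by the product construction two inequivalent automata with at most $N$ states differ on such a word. ∎

We obtain a non-recursive trade-off in the sense of Meyer and Fischer [MF71].

**Theorem 4.3.** *For every computable $f:\mathbb N\to\mathbb N$ there is a simple automaton $A$ over $\{0,1\}$, with a single initial state and isolated cut-point $\frac12$, such that every nondeterministic finite automaton for $L_A^{>1/2}$ has more than $f(|Q|)$ states.*

*Proof.* Let the initial probabilities of $A_n$ be multiples of $2^{-m}$, with $m\ge1$. Add a tree of new states that reads $0^m$ and samples the initial distribution with $m$ fair coins. Words that do not begin with $0^m$ get value $0$. The resulting automaton is simple and has a single initial state. Its cut-point $\frac12$ is isolated, and its language is nonempty if and only if $n\in K$.

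If the statement failed for $f$, each of these languages would be empty or contain a word of length at most $f(|Q|)$. Evaluating all such words would decide $K$. ∎

The gap cannot be bounded even when the language is known.

**Theorem 4.4.** *No algorithm computes a positive rational lower bound on the gap from every pair $(A,\eta)$ such that $\eta$ is isolated and $L_A^{>\eta}$ is empty.*

*Proof.* Define $\Phi'_n$ as in (2), with the term $\frac12b^{-2|w|}$ negated. If $n\notin K$, then $\Phi'_n\le-1$. If $n\in K$, then $\Phi'_n\le-\delta_n$, with equality at $y_n$. Lemma 2.2 gives automata for $\frac12+\kappa'_n\Phi'_n$, all with isolated cut-point $\frac12$ and empty language.

Suppose that we could compute a lower bound $\rho>0$ on the gap. If $n\in K$, then $\rho\le\frac12\kappa'_nb^{-2|y_n|}$, which bounds $|y_n|$. We could then decide whether $n\in K$ by looking for a word $w$ within that bound such that $G_n(o(w))=0$. ∎

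### 4.3. Infinite words

Replace the accepting states by rational weights on the transitions. An infinite word then determines a random sequence of weights $v_0v_1\dots$. We consider the value functions of [CDH10]:

- $\mathsf{Sup}$, $\mathsf{LimSup}$ and $\mathsf{LimInf}$ of the sequence;
- $\mathsf{LimAvg}=\liminf_m\frac1m\sum_{i<m}v_i$;
- $\mathsf{Disc}_\lambda=\sum_i\lambda^iv_i$, for a rational $0<\lambda<1$.

Here $L_A(w)$ is the *expectation* of the value function. Cut-point languages and isolation are defined as before.

**Theorem 4.5.** *Emptiness is undecidable under isolation for $\mathsf{Sup}$, $\mathsf{LimSup}$, $\mathsf{LimInf}$ and $\mathsf{LimAvg}$, even with weights $0$ and $1$. It is decidable under isolation for $\mathsf{Disc}_\lambda$.*

*Proof.* Add to $A_n$ a letter $\dashv$ that leads from accepting states to a sink with loops of weight $1$, and from the other states to a sink with loops of weight $0$. All remaining weights are $0$. For each of the first four value functions, a word $w{\dashv}w'$ with $w\in\{0,1\}^*$ has value $L_{A_n}(w)$, and a word without $\dashv$ has value $0$. Theorem 3.3 gives undecidability.

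For $\mathsf{Disc}_\lambda$, we use the unfolding argument of [CDH10, Section 3.1], together with a search for the depth. Let $V$ be the largest absolute value of a weight, and let $\tau_m=V\lambda^m/(1-\lambda)$. For $x\in\Sigma^m$, let $S(x)$ be the expected discounted sum of the $m$ weights seen while reading $x$. This is a computable rational, and $|L_A(xw)-S(x)|\le\tau_m$ for all $w\in\Sigma^\omega$.

Increase $m$ until $|S(x)-\eta|>\tau_m$ for all $x\in\Sigma^m$. This happens at the latest when $2\tau_m$ is smaller than the gap. The cut-point language is then the union of the sets $x\Sigma^\omega$ with $x\in\Sigma^m$ and $S(x)>\eta$, so it is empty if and only if there is no such $x$. ∎

## References

[BC03] V. D. Blondel and V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. *Theory of Computing Systems*, 36, 2003.

[BMT77] A. Bertoni, G. Mauri, and M. Torelli. Some recursively unsolvable problems relating to isolated cutpoints in probabilistic automata. In *Proc. ICALP*, 1977.

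[BS20] P. C. Bell and P. Semukhin. Decidability of cutpoint isolation for probabilistic finite automata on letter-bounded inputs. In *Proc. CONCUR*, 2020.

[CDH10] K. Chatterjee, L. Doyen, and T. A. Henzinger. Expressiveness and closure properties for quantitative languages. *Logical Methods in Computer Science*, 6(3:10), 2010.

[CKV14] R. Chadha, D. Kini, and M. Viswanathan. Decidable problems for unary PFAs. In *Proc. QEST*, 2014.

[CL89] A. Condon and R. J. Lipton. On the complexity of space bounded interactive proofs. In *Proc. FOCS*, 1989.

[CSV13] R. Chadha, A. P. Sistla, and M. Viswanathan. Probabilistic automata with isolated cut-points. In *Proc. MFCS*, 2013.

[CSV18] R. Chadha, A. P. Sistla, and M. Viswanathan. Approximating probabilistic automata by regular languages. In *Proc. CSL*, 2018.

[Fre81] R. Freivalds. Probabilistic two-way machines. In *Proc. MFCS*, 1981.

[GO10] H. Gimbert and Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. In *Proc. ICALP*, 2010.

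[Gre68] S. Greibach. A note on undecidable properties of formal languages. *Mathematical Systems Theory*, 2, 1968.

[Kil85] J. J. Kilian. Two undecidability results in probabilistic automata theory. Technical Memo MIT-LCS-TM-285, 1985.

[MF71] A. R. Meyer and M. J. Fischer. Economy of description by automata, grammars, and formal systems. In *Proc. SWAT*, 1971.

[Min67] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[NH69] M. Nasu and N. Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. *Information and Control*, 15, 1969.

[Paz71] A. Paz. *Introduction to Probabilistic Automata*. Academic Press, 1971.

[Rab63] M. O. Rabin. Probabilistic automata. *Information and Control*, 6, 1963.

[Rot24] G. Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.

[Rot25] G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. In *Proc. MFCS*, 2025.
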